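# Oval vortex rings of arbitrary elongation in dissipative media with anisotropic effective diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract** By reducing the field to the motion of a closed curve, we construct ring-shaped optical vortices (OVs) of large topological charge $M$ in the cubic-quintic complex Ginzburg-Landau equation with anisotropic, longitudinally modulated diffusion. We make one assumption, which concerns the isotropic equation: it has a stable, nondegenerate stripe soliton with zero line tension. We then prove that a relative anisotropy of order $M^{-2}$ produces oval OVs of any prescribed aspect ratio. Their shape and tilt are found in closed form, and an explicit inequality separates stable ovals from unstable ones. The stable ovals persist under rapid modulation of the diffusion, for any ratio of the two periods. The assumption is supported by published simulations but is not proved here.

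**Keywords** Anisotropic effective diffusion, Ginzburg-Landau equation, Optical vortices, Lamé equation

## 1 Introduction

The cubic-quintic complex Ginzburg-Landau (CGL) equation is a basic model of localized patterns in lasers and other media with gain and loss [1,2]. Its two-dimensional solutions include stable optical vortices (OVs) [3]. Soto-Crespo et al. [4] found numerically that circular rings of arbitrary vorticity can be stable in a finite range of parameters. They also observed bending instabilities whose order does not depend on the charge. Analytical work has derived the nonlinear stability of rotating patterns from spectral assumptions on the two-dimensional pattern itself [5].

The effective diffusion (spatial filtering) also affects the shape of the rings. Lai et al. [6] made it anisotropic and periodic along the propagation direction. Their simulations, for charges such as $M=6$, 8 and 10, produced tilted ovals, squares, gears and strings of solitons. A difference of a few percent between the two diffusion coefficients was enough to create an oval. To our knowledge, there is no analytical account of this sensitivity, or of the shape, tilt and stability of the ovals.

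Our approach uses several earlier ideas. High-charge vortices were compared with bent stripes in a laser model in Ref. [7], and curvature expansions near a point of vanishing line tension were used for domain walls in Ref. [8]. The combination of a high-order approximation with a spectral estimate comes from the theory of interfaces [9]. The curve motion that arises at leading order is the modified Korteweg-de Vries flow of Goldstein and Petrich [10], with an added anisotropic term.

In this work we show that a large vortex ring behaves as a loop without tension, so that a very weak anisotropy deforms it by a finite amount. This gives ovals of every aspect ratio for all large charges, as exact solutions, together with a tilt law and a sharp stability criterion. All the input comes from a one-dimensional stripe of the isotropic equation.

Section 2 introduces the model and the assumption. Section 3 states and proves the results, and Section 4 concludes the work.

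## 2 The model

We write the equation of Ref. [6] as

$$u_z=\tfrac i2\Delta u+D_x(z)u_{xx}+D_y(z)u_{yy}+f(|u|^2)u,\qquad f(I)=\delta+(\varepsilon+i)I+(\mu+i\nu)I^2, \tag{1}$$

where $D_{x,y}=\beta A_{x,y}|\sin(z/T_{x,y})|$, $\beta A_{x,y}>0$ and $\delta<0$. Its average over $z$ is

$$u_z=(D+\tfrac i2)\Delta u-\eta D(u_{xx}-u_{yy})+f(|u|^2)u,\qquad D=\frac{\beta(A_x+A_y)}{\pi},\quad \eta=\frac{A_y-A_x}{A_y+A_x}. \tag{2}$$

For $\eta=0$, a *stripe* is a solution $U(n)e^{i(ks-\omega z)}$, where $s$ and $n$ are Cartesian coordinates along and across it. The profile $U\not\equiv0$ is even and localized, and

$$(D+\tfrac i2)(U''-k^2U)+f(|U|^2)U+i\omega U=0 .$$

Linearize about the stripe, as a real two-component system, and take the Fourier transform in $s$. This gives ordinary differential operators $L(q)$. The kernel of $L(0)$ contains $U'$ and $iU$. When there are no further zero modes, the stripe continues smoothly in $k$, and the two zero eigenvalues continue to a bending branch (odd in $n$) and a phase branch (even in $n$):

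$$\lambda_b=-G(k)q^2-iaq^3-bq^4+O(q^5),\qquad \lambda_p=-icq-dq^2+O(q^3). \tag{3}$$

Here $G$ is the line tension and $c=\omega'(k)$.

**Assumption (H).** There is a stripe with $k=k_*>0$ such that:

1. Zero is an algebraically double eigenvalue of $L(0)$. The rest of its spectrum, and the spectrum of $L(q)$ for every real $q\ne0$, lie in $\operatorname{Re}\lambda<0$.
2. At $k_*$, one has $G=0$, $g:=k_*G'<0$, $b>0$, $d>0$, $a\ne0$ and $c\ne0$.

A large circular ring obeys $dR/dz\approx-G(M/R)/R$. Thus $G=0$ selects its radius $R=M/k_*$, and $g<0$ makes that radius stable. Since $G=0$ only fixes $k_*$, (H) is an open condition on the coefficients. The evidence for it is the stable high-charge rings of Ref. [4].

## 3 The generation of stable oval vortex rings

### 3.1 The main result

Fix an elliptic parameter $m\in[0,1)$, and let $\mathsf K(m)$ be the complete elliptic integral of the first kind. For $\sigma\in\mathbb R/2\pi\mathbb Z$, with $\langle\cdot\rangle$ denoting the mean, put

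$$\gamma=\frac{2\mathsf K}{\pi},\quad \Lambda=\frac{m\gamma^2}{2},\quad \kappa=\gamma\,\mathrm{dn}(\gamma\sigma|m),\quad \Pi=\frac{\kappa^2}{2}-\frac{\gamma^2(2-m)}4,\quad \Pi_*=\frac{\langle\kappa^2\Pi\rangle}{\langle\kappa^2\rangle}.$$

The Lamé operator $\mathcal H=-\partial_\sigma^2-4\Pi$ has three lowest periodic eigenvalues, followed by double eigenvalues $E_2<E_3<\cdots$ (Lemma 2). Define

$$S_j=bE_j-2b_1\langle\kappa^2\rangle-B(\Pi_*-\langle\Pi\rangle),\qquad j\ge2. \tag{4}$$

The numbers $b_1$ and $B$, given in Eq. (12), depend only on the stripe.

**Theorem.** *Assume (H), and let $\eta=ak_*\Lambda/M^2$. The following holds for all sufficiently large $|M|$.*

*(i) Equation (2) has a localized solution $e^{-i\Omega_0z}u_M(x,y)$ with $|u_M|=|U(n)|+O(1/M)$. Here $n$ is the signed distance to a closed convex curve, along which the phase winds $M$ times. With relative error $O(1/M)$, this curve is*

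$$\cos\frac y\ell=\sqrt{1-m}\,\cosh\frac x\ell,\qquad |y|<\frac{\pi\ell}2,\qquad \ell=\sqrt{\frac{a}{2k_*\eta}} \tag{5}$$

*(for $m=0$, the circle of radius $|M|/k_*$). Its aspect ratio, $\operatorname{artanh}\sqrt m/\arcsin\sqrt m$, takes every value in $(1,\infty)$.*

*(ii) Let $m>0$. Define the tilt by $2\alpha=\arg\oint e^{2i\vartheta}ds$, where $\vartheta$ is the tangent angle of the curve. Then*

$$\alpha=\frac{k_*B}{4aM}\,\frac{\Pi_*}{\langle\Pi\rangle}+O(M^{-2}). \tag{6}$$

*(iii) If $S_2>0$, the solution is exponentially stable in $H^2(\mathbb R^2)$, up to translations and phase shifts. If $S_j<0$ for some $j$, it is linearly unstable.*

*(iv) If $S_2>0$ and $T_x,T_y$ are small enough, Eq. (1) has a solution that stays near $u_M$ for all $z$, up to a phase factor, and is exponentially stable in the same sense.*

A rotation by $90^\circ$ covers the opposite sign of $\eta$. A reflection reverses $M$ and $\alpha$, so the proof takes $M>0$. The curve (5) is known in the theory of curve shortening as the Angenent oval [11].

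The criterion has three simple consequences. They use $\gamma^2<E_2\le\gamma^2+4$ (Lemma 2) and

$$0\le\Pi_*-\langle\Pi\rangle=\frac{\langle\kappa^4\rangle-\langle\kappa^2\rangle^2}{2\langle\kappa^2\rangle}\le\frac{\gamma^2-\langle\kappa^2\rangle}2 .$$

- At $m=0$, $S_2=4b-2b_1$. Whenever $b_1<2b$, the circular rings are stable, and so are the ovals in a range of aspect ratios that does not depend on $M$.
- If $b_1\le b/2$ and $B\le2b$, then $S_2\ge b(E_2-\gamma^2)>0$. Ovals of every aspect ratio are then stable.
- As $m\to1$, $\kappa$ approaches a pair of sech-shaped peaks, and $S_2/\gamma^2\to b-B/3$. Very long ovals are therefore stable for $B<3b$ and unstable for $B>3b$.

### 3.2 The stripe as a moving curve

Consider a curve with arclength $s$, tangent $\mathbf t=(\cos\vartheta,\sin\vartheta)$ and left normal $\mathbf n$. It carries a phase $\phi(s)$, with $k=\phi_s$. Let it move with normal velocity $V$, and let its phase change at the rate $-\Omega$. If $\partial^\perp$ is the $z$-derivative following the normal motion, then

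$$\partial^\perp\vartheta=V_s,\qquad \partial^\perp k=-\Omega_s+k\vartheta_sV,\qquad [\partial^\perp,\partial_s]=\vartheta_sV\partial_s .$$

At distance $n$ from the curve,

$$\nabla=\mathbf n\,\partial_n+\frac{\mathbf t\,\partial_s}{1-n\vartheta_s},\qquad \partial_z=\partial^\perp-V\partial_n+\frac{nV_s\,\partial_s}{1-n\vartheta_s}.$$

Assign weight $l$ to $\partial_s^l\vartheta$ and $\partial_s^lk$, and weight 2 to $\eta$.

**Lemma 1.** *For every $N$ there are sums*

$$u=e^{i\phi}\Big[U(n;k)+\sum_{j=1}^NU_j\Big],\qquad V=\sum_{j=1}^NV_j,\qquad\Omega=\omega(k)+\sum_{j=1}^N\Omega_j \tag{7}$$

*that solve Eq. (2) up to terms of weight greater than $N$. The terms with index $j$ are polynomials of weight $j$, with coefficients smooth in $(k,\vartheta)$. The $U_j$ and the residual decay exponentially in $n$. Moreover,*

$$V=G(k)\vartheta_s+a\vartheta_{ss}-k\eta\sin2\vartheta-b\vartheta_{sss}-b_0\vartheta_s^3+v\eta\vartheta_s\cos2\vartheta+\cdots, \tag{8}$$

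$$\Omega=\omega(k)-dk_s+\omega_1\vartheta_s^2+\omega_2\eta\cos2\vartheta+\cdots. \tag{9}$$

*The omitted terms either have weight at least 4 in $V$ and at least 3 in $\Omega$, or have weight at least 2 and contain a derivative of $k$.*

*Proof.* At weight $j$, Eq. (2) reads

$$L(0)U_j+V_jU'+\Omega_j\,iU=R_j ,$$

where $R_j$ involves only lower indices. By (H), for $k$ near $k_*$ the spectral projection onto $\mathrm{span}(U',iU)$ determines $V_j$ and $\Omega_j$. The complementary equation has a unique solution $U_j$ in the complementary subspace, and it decays exponentially because $\delta<0$.

The reflection $y\to-y$ reverses $\vartheta$, $n$ and $V$, and preserves $k$ and $\Omega$. Hence $V$ is odd and $\Omega$ is even under $\vartheta\to-\vartheta$. Terms without $\eta$ are rotation invariant, and terms linear in $\eta$ are linear in $\cos2\vartheta$ and $\sin2\vartheta$. This leaves exactly the monomials displayed. Linearizing about a straight stripe identifies $G,a,b,d$ with the coefficients in Eq. (3).

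It remains to find the coefficient of $\eta\sin2\vartheta$. The anisotropy contributes $2\eta D\sin2\vartheta\,\partial_n\partial_s$, which acts on the stripe as $k\eta\sin2\vartheta\cdot2DiU'$. The identity $L(0)(inU)=2DiU'-U'$ shows that $2DiU'$ has the same spectral projection as $U'$. The coefficient is therefore $-k$. ∎

From now on, all coefficients are evaluated at $k_*$.

### 3.3 Shape and tilt

Let the curve have length $2\pi/h$, put $\sigma=hs$, and write a prime for $\partial_\sigma$. We solve $V=0$, $\Omega=\Omega_0$ in the form

$$\vartheta=\vartheta_0+h\vartheta_1+\cdots,\qquad k=k_*(1+h^2p_0+h^3p_1+\cdots).$$

We require $\vartheta-\sigma$ and $k$ to be $\pi$-periodic, so the curve is centrally symmetric and closed. The condition $M=\langle k\rangle/h$ gives $h=k_*/M+O(M^{-3})$, and hence $\eta=h^2a\Lambda/k_*+O(h^4)$.

Because $G(k_*)=0$, Eq. (8) begins at order $h^2$, where it is the pendulum equation

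$$\vartheta_0''=\Lambda\sin2\vartheta_0,\qquad \vartheta_0=\frac\pi2+\mathrm{am}(\gamma\sigma|m).$$

For this solution,

$$\vartheta_0'=\kappa,\qquad \Pi=-\frac\Lambda2\cos2\vartheta_0,\qquad \kappa''=-4\Pi\kappa,\qquad \Pi'=\kappa\kappa'. \tag{10}$$

Integrating $\mathbf t=(-\mathrm{sn},\mathrm{cn})$ gives

$$\sin\frac y\ell=\sqrt m\,\mathrm{sn},\qquad \sinh\frac x\ell=\sqrt{\frac m{1-m}}\,\mathrm{cn},\qquad \ell=\frac1{h\gamma\sqrt m}.$$

Both sides of Eq. (5) are then equal to dn, and the aspect ratio follows.

At order $h^2$, Eq. (9) gives

$$p_0=\text{const}-\frac{\omega_1\kappa^2-2a\omega_2\Pi/k_*}{ck_*}.$$

At order $h^3$, Eq. (8) gives

$$a\mathcal H\vartheta_1=\kappa\Big(4b\Pi-b_0\kappa^2-\frac{2av}{k_*}\Pi+gp_0\Big)=B\kappa(\Pi-\Pi_*). \tag{11}$$

Indeed, the bracket is an affine function of $\Pi$. The kernel of $\mathcal H$ is spanned by its positive ground state $\kappa$, and orthogonality to $\kappa$ fixes the constant in $p_0$. The slope $B$, and the constant $b_1$ needed below, are

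$$B=4b-2b_0-\frac{2av}{k_*}-\frac{2g}{ck_*}\Big(\omega_1-\frac{a\omega_2}{k_*}\Big),\qquad b_1=b_0-\frac gc\Big(\frac a2-\frac{\omega_1}{k_*}\Big). \tag{12}$$

Every higher order has the same structure. Since $c\ne0$, Eq. (9) determines $p_l$ up to a constant. Since $g\ne0$, that constant makes the equation for $\vartheta_{l+1}$ solvable.

Now average $V=0$ over the curve. Using $\langle\kappa\rangle=1$ and $\langle\kappa\Pi\rangle=0$, we obtain

$$a\Lambda\langle\sin2\vartheta\rangle=-hB\Pi_*+O(h^2),\qquad \Lambda\langle\cos2\vartheta\rangle=-2\langle\Pi\rangle+O(h).$$

For $m>0$, $\langle\Pi\rangle<0$, because $\kappa$ is smallest where $\Pi$ is negative. The ratio of these two relations gives Eq. (6).

Let $\chi$ be a smooth cutoff, with $0\le\chi\le1$, equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. Insert the truncated series into Eq. (7), multiply by $\chi(h^{1/4}n)$, and call the result $u_a$. It solves the stationary equation with an $L^2$ residual $O(h^{N-1})$, since the cutoff errors are exponentially small.

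### 3.4 The spectrum of the ring

The leading-order motion of the tangent angle is governed by the skew-symmetric operator

$$\mathcal A\xi=-(\mathcal H\xi)'+\kappa(\kappa\xi'-\kappa'\xi)=\xi'''+[3\kappa^2-\gamma^2(2-m)]\xi'+3\kappa\kappa'\xi .$$

The following facts belong to the classical theory of the Lamé equation.

**Lemma 2.** *The three lowest eigenfunctions of $\mathcal H$ are $\kappa$, $\sin\vartheta_0$ and $\cos\vartheta_0$, and they span $\ker\mathcal A$. The other eigenvalues $E_j$ are double, and $\gamma^2<E_2\le\gamma^2+4$. On the eigenspace of $E_j$, the operator $\mathcal A$ has eigenvalues $\pm i\varpi_j$, where*

$$\varpi_j^2=E_j(E_j-\gamma^2)(E_j-\gamma^2+m\gamma^2).$$

*Proof.* The functions dn, cn and sn have eigenvalues $0$, $\gamma^2(1-m)$ and $\gamma^2$. Counting zeros shows that these are the lowest three. If $\mathcal H\xi=E\xi$, then

$$\mathcal A\xi=(\kappa^2-E)\xi'-\kappa\kappa'\xi. \tag{13}$$

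Differentiating twice and using Eq. (10) shows that $\mathcal A\xi$ solves the same equation as $\xi$. At $\sigma=0$,

$$(\mathcal A\xi)(0)=(\gamma^2-E)\xi'(0),\qquad(\mathcal A\xi)'(0)=E(E-\gamma^2+m\gamma^2)\xi(0).$$

So $\mathcal A^2=-E(E-\gamma^2)(E-\gamma^2+m\gamma^2)$ on each eigenspace. By skew-symmetry, $\mathcal A$ vanishes on the lowest three eigenfunctions. For $E>\gamma^2$, it maps a real eigenfunction to an independent one. The upper bound on $E_2$ follows from $-4\Pi\le\gamma^2$ and the min-max principle. ∎

Let $\mathcal L$ be the linearization of Eq. (2) at $u_a$, in the frame rotating with $\Omega_0$. Let $Z=\mathrm{span}(iu_a,\partial_xu_a,\partial_yu_a)$. Both are complexified as real objects.

**Lemma 3.** *There is an exponent $K_0$ such that the following holds for all large $N$. Suppose that, along a sequence $h\to0$,*

$$w\perp Z,\qquad\|w\|_{L^2}=1,\qquad \operatorname{Re}\lambda\ge0,\qquad \operatorname{dist}_{L^2}\big((\mathcal L-\lambda)w,Z\big)\le h^{K_0}.$$

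*Then, along a subsequence and for some $j\ge2$,*

$$\frac\lambda{h^3}\to\pm ia\varpi_j,\qquad \frac{\operatorname{Re}\lambda}{h^4}\to-\frac{\varpi_j^2\,S_j}{E_j(E_j-\langle\kappa^2\rangle)}. \tag{14}$$

*Proof.* Ellipticity keeps $\lambda$ bounded. We call an error *negligible* if it is bounded by a power of $h$ that can be made arbitrarily high by increasing $N$ and $K_0$. The argument loses only fixed powers of $h$.

**Step 1: reduction to the curve.** Put $q_h=h^{1/20}$. Let $Y=(Y_1,Y_2)$ be a normal displacement of the curve together with a change of its phase. Denote the resulting variations of $u_a$ and of $(V,-\Omega)$ by $\mathcal TY$ and $\mathcal KY$. Translations and the phase shift form a space $Z_0$, with $\mathcal TZ_0=Z$.

If $Y$ contains only wave numbers $|q|\le4q_h$, the variation of a monomial of weight greater than $N$ is $O(q_h^N)$. Differentiating the identity of Lemma 1 therefore gives

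$$\mathcal L\mathcal TY=\mathcal T\mathcal KY+\text{negligible}. \tag{15}$$

In a tube $|n|\le Ch^{-1/4}$, after the factor $e^{i\phi}$ is removed, the coefficients of $\mathcal L,\mathcal T,\mathcal K$ differ by $O(h^{3/4})$ from those of the straight stripe. For the straight stripe these operators are Fourier multipliers in $s$. Their symbols are $L(q)$, the map $Y\mapsto-Y_1U'+Y_2\,iU+O(q)$, and $\mathrm{diag}(\lambda_b,\lambda_p)+O(q^5)$.

Define $\mathcal Pw$ as follows. For each $s$, take the coordinates of the spectral projection of $\chi(h^{1/4}n)e^{-i\phi}w$ in the basis $(-U',iU)$. Then apply the multiplier $\chi(q/q_h)$.

For the straight stripe and small $q$, the symbol of $\mathcal L-\mathcal{TP}$ is $L(q)-\chi\,[P(q)+O(q)]$, where $P(q)$ projects onto the two branches (3). Their real parts are at most $-q^4/C$. The resolvent in $\operatorname{Re}\lambda\ge0$ is therefore bounded by $C/(\chi+q^4)\le Ch^{-1/5}$. For the other $q$, it is bounded by (H).

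Join this resolvent to that of the constant-coefficient operator outside the tube, using cutoffs on the scale $h^{-1/4}$. The commutators give errors $O(h^{1/4-1/5})$, and the coefficient differences give errors $O(h^{3/4-1/5})$. This yields a right inverse. The operator has Fredholm index zero, so

$$\|(\mathcal L-\mathcal{TP}-\lambda)^{-1}\|_{L^2\to H^2}\le Ch^{-1/5}. \tag{16}$$

Write $(\mathcal L-\lambda)w=\mathcal TY_0+\text{negligible}$, with $Y_0\in Z_0$, and solve

$$(\mathcal K-\mathcal{PT}-\lambda)Y=Y_0-\mathcal Pw$$

by a truncated Neumann series about the straight stripe. The same symbol bound applies, so each term gains a factor $h^{3/4-1/5}$. The coefficients are smooth in $\sigma$, so up to negligible errors each term shifts wave numbers by at most $h^{1/2}$. We may thus take $Y$ supported in $|q|\le3q_h$.

By Eq. (15), $(\mathcal L-\mathcal{TP}-\lambda)(w-\mathcal TY)$ is negligible. Equation (16) then gives, up to negligible errors,

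$$w=\mathcal TY,\qquad(\mathcal K-\lambda)Y=Y_0. \tag{17}$$

**Step 2: the equations on the curve.** Negligible errors are omitted from here on. Let $\|\cdot\|_r$ be the $H^r$ norm in $\sigma$. The bound on wave numbers gives

$$h\|F\|_{r+1}\le Cq_h\|F\|_r \tag{18}$$

for the unknowns $F$ below. We write $O_j$ for any operator with $\|O_jF\|_r\le C\|F\|_{r+j}$ on such functions. For example, $h^l\partial_\sigma^{j+l}$ is $O_j$.

Describe $Y$ as the displacement $h^{-1}(\zeta\mathbf n+\tau\mathbf t)$ of the point that carries a given phase. Put $\kappa_h=\vartheta'=\kappa+O(h)$. The variations of $\vartheta$ and $\ln k$ are

$$\xi=\zeta'+\kappa_h\tau,\qquad p=\kappa_h\zeta-\tau',\qquad\text{so that}\quad(\zeta\mathbf n+\tau\mathbf t)'=\xi\mathbf n-p\mathbf t. \tag{19}$$

Let $\hat V$ and $\hat W$ be the variations of $V$ and $(\Omega-\Omega_0)/k$. Modulo $Z_0$, Eq. (17) says that $\lambda\zeta=h\hat V$ and $\lambda\tau=h\hat W$. Hence

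$$\lambda\xi=h(\hat V'+\kappa_h\hat W),\qquad\lambda p=h(\kappa_h\hat V-\hat W'). \tag{20}$$

Equation (9) gives

$$\hat W=cp-hdp'+h^2O_2p+h^2\big(2\omega_1\kappa\xi'/k_*+r\xi\big)+h^3O_2\xi .$$

Here and below, $r$ stands for smooth real functions whose form will not matter. We replace $p$ by the unknown

$$Q=\hat W-ah^2(\kappa\xi'-\kappa'\xi).$$

Solving for $p$ and substituting into the variation of Eq. (8) gives

$$\hat V=-ah^2\mathcal H\xi+h^3(-b\xi'''+\rho\,\xi'+r\xi)+\frac{hg}{c}\kappa Q+h^2O_1Q+h^4O_4\xi, \tag{21}$$

where, by Eqs. (11) and (12),

$$\rho=-3b_0\kappa^2-\frac{2av}{k_*}\Pi+gp_0+\frac gc\Big(a-\frac{2\omega_1}{k_*}\Big)\kappa^2=B(\Pi-\Pi_*)-4b\Pi-2b_1\kappa^2 .$$

Since $-\kappa\mathcal H\xi=(\kappa\xi'-\kappa'\xi)'$, the terms $h^3\xi$ cancel in the second of Eqs. (20). We obtain

$$\lambda\xi=ah^3\mathcal A\xi-bh^4\xi''''+h^4O_2\xi+h^5O_5\xi+h\kappa Q+h^2O_1Q\pmod\kappa, \tag{22}$$

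$$\lambda Q=-chQ'+h^2(dQ''+g\kappa^2Q)+h^3O_3Q+h^4O_3\xi. \tag{23}$$

The symmetry modes have been treated as follows. We subtract an element of $Z_0$ from $Y$ so that $\xi\perp\kappa$ and the mean displacement vanishes. Translations do not enter $(\xi,p)$. The phase mode has $\xi=\kappa+O(h)$ and $Q=O(h^3)$. Pairing Eq. (22) with $\kappa$ bounds its coefficient by $C(h\|Q\|_0+h^4\|\xi\|_0)$. It therefore contributes only a multiple of $\kappa$ to Eq. (22), and terms of the types already displayed.

**Step 3: a priori bounds.** Pair Eq. (23) with $Q$ and take the real part. Using $\operatorname{Re}\lambda\ge0$, $d>0$, $g<0$ and Eq. (18), we get

$$\|Q\|_1\le Ch^2\|\xi\|_2. \tag{24}$$

Since $w\perp Z$, the pair $(\xi,p)$ is bounded below by a fixed power of $h$. By Eq. (24), so is $\xi$, and we may normalize $\|\xi\|_0=1$.

Put $\tilde Q=Q-\langle Q\rangle$. Pair Eq. (22) with $\xi$, and use $b>0$, $\xi\perp\kappa$ and the skew-symmetry of $\mathcal A$. The real part gives

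$$h^4\|\xi\|_2^2\le C\big(h^4+h\|\tilde Q\|_0+h^2\|Q\|_0\|\xi\|_1\big). \tag{25}$$

Together with Eq. (24) and $\|\xi\|_1^2\le\|\xi\|_2$, this gives $\|\xi\|_2\le C/h$. The modulus of the same pairing gives

$$|\lambda|\le Ch^3\|\xi\|_2\|\xi\|_1\le Ch^{3/2}.$$

Thus $\lambda$ is small compared with $ch$, and $\lambda+ch\partial_\sigma$ can be inverted on functions of zero mean. Equation (23) yields

$$h\|\tilde Q\|_0\le C(h^2\|Q\|_1+h^4\|\xi\|_2)\le Ch^4\|\xi\|_2 .$$

Returning to Eq. (25), we conclude that

$$\|\xi\|_2\le C,\qquad|\lambda|\le Ch^3,\qquad\|Q\|_1+\|p\|_0\le Ch^2,\qquad\|\tilde Q\|_0\le Ch^3 .$$

Because $a\ne0$, Eqs. (22) and (18) also bound $\|\xi\|_3$. Along a subsequence, $\xi\to\xi_0$ in $H^2$ and $\lambda/h^3\to\lambda_0$. In the limit, $a\mathcal A\xi_0-\lambda_0\xi_0$ is a multiple of $\kappa$, and pairing with $\kappa$ shows that this multiple is zero.

Integrating Eq. (19) gives $\oint\xi\mathbf n\,d\sigma=O(h^2)$. So $\xi_0$ is orthogonal to $\sin\vartheta_0$ and $\cos\vartheta_0$, as well as to $\kappa$. By Lemma 2, and since $\varpi_j$ increases with $j$,

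$$\mathcal H\xi_0=E\xi_0,\qquad\mathcal A\xi_0=i\varpi\xi_0,\qquad E=E_j,\quad\varpi=\pm\varpi_j$$

for some $j\ge2$.

**Step 4: the growth rate.** Multiply $\lambda\zeta=h\hat V$ by $\bar\xi$ and integrate. The omitted translation has size $O(h^3)$, so it contributes $O(h^5)$. The term $\langle Q\rangle\kappa$ in Eq. (21) drops out by orthogonality. Hence

$$\lambda\oint\bar\xi\zeta=-ah^3\oint\bar\xi\,\mathcal H\xi+h^4\oint\bar\xi\,(-b\xi'''+\rho\xi'+r\xi)+O(h^5). \tag{26}$$

By Eq. (19),

$$\oint\bar\xi\zeta=\oint(\bar\zeta'\zeta+\bar\tau\tau'+\bar\tau p),$$

which is purely imaginary up to $O(h^2)$. By the leading order of Eq. (26), it tends to $iE/\varpi$. The terms with $\mathcal H$ and $r$ are real. The imaginary part of Eq. (26) therefore gives

$$\frac E\varpi\lim\frac{\operatorname{Re}\lambda}{h^4}=\operatorname{Im}\oint\bar\xi_0(-b\xi_0'''+\rho\xi_0').$$

Since $\mathcal H\xi_0=E\xi_0$, the current $J=\operatorname{Im}\bar\xi_0\xi_0'$ is constant, and $\operatorname{Im}\bar\xi_0\xi_0'''=-(4\Pi+E)J$. The right-hand side equals

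$$2\pi J\big(bE+4b\langle\Pi\rangle+\langle\rho\rangle\big)=2\pi JS_j .$$

Finally, pairing Eq. (13) with $\xi_0$ gives $\varpi=2\pi J(\langle\kappa^2\rangle-E)$. Eliminating $J$ proves Eq. (14). ∎

### 3.5 Proof of the theorem

*Existence.* Work in the class $u(-x,-y)=(-1)^Mu(x,y)$, which contains $u_a$ and excludes the translation modes. The value $\lambda=0$ is incompatible with Eq. (14), whatever the sign of $S_j$. Hence the index-zero operator

$$(w,\omega')\mapsto\mathcal Lw+i\omega'u_a,\qquad w\perp iu_a,$$

has an inverse into $H^2\times\mathbb R$ bounded by $h^{-C}$, with $C$ independent of $N$. The nonlinearity is a polynomial and the residual is $O(h^{N-1})$. For large $N$, the contraction principle gives an exact solution $u_M$, with a corrected frequency, at negligible distance from $u_a$.

An even profile with $U(0)=0$ would vanish identically, so $U(0)\neq0$ and the winding number is $M$. With Section 3.3, this proves (i) and (ii).

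*Stability.* Lemma 3 remains valid when $u_a$ is replaced by $u_M$, and then $Z\subset\ker\mathcal L$. The essential spectrum lies in $\operatorname{Re}\lambda\le\delta<0$. If $S_2>0$, then all $S_j>0$. Since $E_j>\gamma^2\ge\langle\kappa^2\rangle$, Eq. (14) contradicts $\operatorname{Re}\lambda\ge0$. So the operator induced on $L^2/Z$ has no spectrum in the closed right half-plane.

We now use the principle of linearized stability for a manifold of equilibria of a parabolic equation [12]. It states that nearby solutions converge exponentially to an equilibrium on the manifold, provided that the kernel equals the tangent space, zero is semisimple, and the remaining spectrum lies in $\operatorname{Re}\lambda<0$. These conditions have just been verified.

*Instability.* Let $S_j<0$. Consider the rectangle

$$0\le\operatorname{Re}\lambda\le h^3,\qquad|\operatorname{Im}\lambda-ah^3\varpi_j|\le\epsilon h^3,$$

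with $\epsilon$ small and fixed. By Lemma 3, the resolvent on $L^2/Z$ is at most $h^{-K_0}$ on its boundary.

Equations (22) and (23) can be solved to any order in $h$, starting from the simple eigenvalue $i\varpi_j$ of $\mathcal A$ and $Q=O(h^2)$. At each order, Eq. (23) determines the nonconstant part of $Q$ because $c\ne0$, and its mean because $g\ne0$. Equation (22) determines the corrections to $\xi$ and $\lambda$. Setting $(\zeta,\tau)=h(\hat V,\hat W)/\lambda$ and applying $\mathcal T$ gives an approximate eigenfunction with negligible error.

By Step 4, its $\lambda$ lies inside the rectangle. If the rectangle contained no eigenvalue, this would contradict the maximum principle for the resolvent. This completes (iii).

*Modulation.* Fix $M$. The propagator of the linear derivative terms of Eq. (1) is the Fourier multiplier

$$\exp\Big[-\tfrac i2|\mathbf k|^2(z-z')-\int_{z'}^z(D_xk_x^2+D_yk_y^2)\,dz''\Big].$$

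It is a contraction in every $H^r$. For $T_{x,y}\le1$ and $z-z'\le1$, it gains half a derivative at a cost $C(z-z')^{-1/2}$. When $z-z'$ is bounded below, it converges in norm to its averaged version as $T_{x,y}\to0$.

By Duhamel's formula, the evolution maps of Eq. (1) over a fixed distance $z_0$ converge to that of Eq. (2). The convergence is in $C^1$, as maps $H^2\to H^3$ near $u_M$, and is uniform in the starting point.

All these maps commute with translations and phase shifts. They therefore induce maps on a local section through $u_M$, transverse to these symmetries. For large $z_0$, the averaged map is a strict contraction there. For small $T_{x,y}$, the modulated maps are uniform contractions of a small ball. They have a unique complete orbit in that ball, and it attracts the others exponentially. By uniqueness, this orbit is centrally symmetric, so it does not drift. This proves (iv). ∎

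### 3.6 Relation to the simulated shapes

The deformation is controlled by $\eta M^2$, which accounts for the sensitivity to anisotropy seen in Ref. [6]. At a given $\eta$, the width of the oval (5) stays below $\pi\ell\propto|\eta|^{-1/2}$, so further charge mainly adds length. Equation (6) reproduces the reversal of the tilt with the sign of $M$.

For circular rings, $S_j=bj^2-2b_1$. The unstable bending orders are those with $2\le j<\sqrt{2b_1/b}$. They do not depend on the charge, as observed in Ref. [4].

The next observation is formal and is not part of the theorem. Take $A_x=A_y$, and let $\Xi_{x,y}(z)$ be the zero-mean primitives of $D_{x,y}-D$. Second-order averaging adds terms quadratic in

$$\Xi_x\partial_x^2+\Xi_y\partial_y^2=\tfrac12(\Xi_x+\Xi_y)\Delta+\tfrac12(\Xi_x-\Xi_y)(\partial_x^2-\partial_y^2).$$

By the symmetry argument of Lemma 1, the shape equation becomes

$$a\vartheta_{ss}+f_2\,\overline{\Xi_x^2-\Xi_y^2}\,\sin2\vartheta+f_4\,\overline{(\Xi_x-\Xi_y)^2}\,\sin4\vartheta=0 .$$

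Here $f_2$ and $f_4$ are constants of the stripe, and the bar is the average over $z$. For close but unequal periods, the last term dominates, and the solution is a rounded square. As the periods separate, the term that produces ovals grows. This is the order in which the two shapes appear in Figs. 2 and 3 of Ref. [6].

## 4 Conclusions

Under Assumption (H), anisotropic diffusion creates oval vortex rings of any aspect ratio for all sufficiently large charges. The required anisotropy is of order $M^{-2}$. The shape is given by Eq. (5), the tilt by Eq. (6), and the stability by the sign of $S_2$ in Eq. (4). The stable ovals persist in the rapidly modulated equation.

We have not verified (H), or evaluated the stripe constants, for particular coefficients. This is a one-dimensional calculation, which would determine the shape and stability for all large $M$ at once. The theorem gives no numerical threshold for $M$ or for the modulation periods, so the comparison with Ref. [6] is qualitative. Squares were treated only formally, and the gears with about $M$ lobes and the soliton strings reported there remain outside the present analysis.
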